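# Categoricity of complete metric spaces without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove categoricity transfer for homogeneous classes of complete metric spaces, assuming neither compactness nor a countable vocabulary. If the Löwenheim–Skolem number is $\theta$, categoricity in one density $\lambda>\theta$ implies categoricity in all densities $\ge\min(\lambda,\chi)$, for some $\chi<\beth_{(2^\theta)^+}$. This bound is optimal. For $\theta=\aleph_0$, an approximate form of categoricity already gives categoricity in all large densities. It gives all uncountable densities for approximately saturated models, and also under a Baire category condition which follows from compactness.

## §1 Introduction and Preliminaries

Let $\mathfrak C$ be a large homogeneous structure which is a complete metric space, and let $K$ be a class of closed subsets of $\mathfrak C$, called models (Definition 2.1). The guiding example is the class of complete almost elementary submodels of a monster metric space, or *momspace*, introduced by Shelah and Usvyatsov. Their main theorem [ShUs, 8.2] says that in a *compact* momspace with *countable* vocabulary, weak uncountable categoricity makes every non-separable model saturated. They expected that compactness could be dispensed with.

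Write $\theta$ for the Löwenheim–Skolem number of $K$. We prove the following without compactness (Theorems 9.1 and 9.2).

- **(A)** If $K$ is categorical in one density $\lambda>\theta$, then for some $\chi<\beth_{(2^\theta)^+}$ every model of density $\ge\min(\lambda,\chi)$ is saturated.
- **(B)** Let $\theta=\aleph_0$. Suppose that for each $\varepsilon>0$ there is an uncountable density in which any two models have copies within Hausdorff distance $\varepsilon$. Then $K$ is categorical in all large densities, and every non-separable approximately $\omega$-saturated model is saturated.
- **(C)** If moreover $\mathfrak C$ is a momspace whose type spaces over countable sets are Baire, then every non-separable model is saturated.

Statement (C) contains [ShUs, 8.2]. One cannot simply delete compactness from that theorem: its formula-by-formula notion of $\varepsilon$-isomorphism then becomes too weak to give categoricity in any uncountable density (Example 3.3). The Hausdorff distance is the right substitute.

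For countable Hausdorff cats, Morley's theorem is due to Ben Yaacov [BY]. The closest result without compactness is by Hirvonen and Hyttinen [HH]. They treat homogeneous metric abstract elementary classes with $\theta=\aleph_0$, under restrictions on the densities involved, such as $\lambda^{\aleph_0}=\lambda$. Statement (A) removes these restrictions and allows any $\theta$.

For discrete homogeneous classes, transfer to all cardinals $\ge\min(\lambda,\beth_{(2^\theta)^+})$ is due to Shelah [Sh3], Hyttinen [Hy] and Vasey [Va]. For a discrete counterpart of the last part of (B), see Lessmann [Le]. The preprint [OA] announces eventual categoricity for all discrete abstract elementary classes; we do not use it.

Several ideas are borrowed. Superstability is obtained from Ehrenfeucht–Mostowski models as in [Sh394] and [ShVi]. The isolation and two-cardinal arguments follow [Sh3], and the supports of §8 follow [ShUs, §8]. The main additions are a reflection lemma for the metric on types (5.3) and an automatic continuity lemma (7.4).

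We do not know whether the hypothesis of (B) suffices for eventual categoricity when $\theta$ is uncountable.

$$*\qquad *\qquad *$$

The paper is organized as follows. The context is set up in §2, and approximate categoricity is discussed in §3. In §4 we build Ehrenfeucht–Mostowski models, which give stability in §5. In §6 we prove uni-dimensionality. The countable case is treated in §7 and §8, and the main theorems are proved in §9.

**1.1 Notations.** $\mathrm{Ch}(X)$ is the density character of $X$, and $\mathrm{cl}(X)$ is its metric closure. Barred letters denote finite tuples, which carry the maximum metric. The distance between two sets is the infimum of the distances between their points. *Small* means of cardinality $\le\theta$.

## §2 Main context – homogeneous metric classes

As usual, we treat the monster as a proper class. Models, parameter sets and tuples are sets.

**2.1 Definition.** Let $G$ be a group of isometries of a complete metric space $\mathfrak C$, and let $\theta$ be an infinite cardinal. A $G$-invariant class $K$ of closed subsets of $\mathfrak C$ is a *homogeneous metric class* with Löwenheim–Skolem number $\theta$ when:

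- (a) two tuples of any length are $G$-conjugate if all their corresponding finite subtuples are;
- (b) the orbits of finite tuples are closed, and there is only a set of them;
- (c) the closure of a directed union of models is a model;
- (d) if $A\subseteq M$, where $M$ is a model or $\mathfrak C$, there is a model $N$ with $A\subseteq N\subseteq M$ and $\mathrm{Ch}(N)\le|A|+\theta$.

$K$ is *categorical in $\lambda$* if all models of density $\lambda$ are conjugate.

This covers the strong submodels of the monster in [HH], where closedness of orbits is called the perturbation property.

**2.2 Definition.** 1) Types over $A$ are the orbits of the pointwise stabilizer $G_A$, and $\equiv_A$ denotes equality of types. $S^n(A)$ is the set of $n$-types, and $S(A)=\bigcup_nS^n(A)$. A *global type* is a coherent choice of a type over every set.

2) The distance $d(p,q)$ between two orbits equals $d(\bar a,q)$ for any $\bar a\models p$. For $p,q\in S^n(A)$ put
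$$d_\theta(p,q)=\sup\{d(p|B,q|B):B\subseteq A\text{ small}\}.$$
The supremum is attained.

3) A closed set is *$\mu$-saturated* if it realizes all 1-types over its subsets of cardinality $<\mu$. It is *saturated* if this holds with $\mu$ its density.

**2.3 Observation.** 1) A coherent assignment of types to the finite subsets of a set $I$ of variables is realized. The same holds over parameters.

2) $d$ and $d_\theta$ are complete metrics on $S^n(A)$. They do not change when $A$ is replaced by a dense subset.

3) A closed set $M$ is $\theta^+$-saturated if $d(M,p)=0$ for every 1-type $p$ over a small subset of $M$.

4) A $\theta^+$-saturated set is a model of density $>\theta$. Two saturated models of density $\lambda>\theta$ are conjugate, by a map extending any given elementary map between subsets of cardinality $<\lambda$.

*Proof.* 1) Use induction on $|I|$, and well-order $I$ in type $|I|$. By (a), a realization of a proper initial segment extends by one more variable.

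2) By (a) and (b), types are closed sets. A Cauchy sequence of types is realized by a Cauchy sequence of tuples. For $d_\theta$, take limits over small sets and apply 1).

3) Let $p\in S^1(B)$. Given $b_n\in M$ and $c_n\models p$ with $d(b_n,c_n)<2^{-n}$, apply the assumption to $\mathrm{tp}(c_n/Bb_n)$ to find $b_{n+1},c_{n+1}$. The $b_n$ converge to a realization of $p$.

4) By (d) and saturation, the set is a directed union of models of density $\le\theta$. It omits the type of an outside point over a dense subset, so its density exceeds $\theta$. The last assertion is proved by back-and-forth on dense subsets. ∎

**2.4 Definition** ([ShUs, §2]). A *momspace* is a homogeneous $\tau$-structure $\mathfrak C$ with a complete metric, together with a set $\Delta$ of formulas, such that:

- (a) the conditions $q_1\le d(x,y)\le q_2$, for rational $q_i$, are atomic, and the functions are continuous;
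- (b) the formulas of $\Delta$ define closed sets, and $\Delta$ is closed under subformulas, $\wedge$ and $\exists^*$ (the closure of the projection);
- (c) $\Delta$-types determine types, and if $\varphi\in\Delta$ fails at $\bar a$, then some $\psi\in\Delta$ with $d(\varphi,\psi)>0$ holds at $\bar a$.

We take $\Delta$ to contain the atomic formulas and to be closed under changes of variables. The models are the closed substructures $M$ such that, whenever $\varphi(\bar b,\bar a)$ holds with $\varphi\in\Delta$ and $\bar a\in M$, we have $\inf_{\bar b'\in M}d(\bar b'\bar a,\varphi)=0$. The momspace is *compact* if finitely satisfiable sets of $\Delta$-formulas with parameters are realized.

For $\varphi\in\Delta$, $\bar a\in A$ and rational $\eta>0$, call
$$U(\varphi,\bar a,\eta)=\{b:d(b\bar a,\varphi)<\eta\}$$
a *basic set over $A$*. Unions of such sets are *$A$-open*.

**2.5 Claim.** Let $\mathfrak C$ be a momspace.

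1) The $A$-open sets form a topology, which is the same for $A$ and $\mathrm{cl}(A)$. Every neighbourhood of $b$ contains some $U(\psi,\bar a,\eta)$ such that $\psi(b,\bar a)$ holds.

2) A closed set $M$ is a model iff it meets every non-empty $M$-open set.

3) The models form a homogeneous metric class with $\theta=|\tau|+\aleph_0$, and isomorphic models are conjugate.

*Proof.* The formula $\varphi^\zeta(\bar x)=\exists^*\bar y(\varphi(\bar y)\wedge d(\bar x,\bar y)\le\zeta)$ belongs to $\Delta$. It lies between the open and the closed $\zeta$-neighbourhood of $\varphi$. Taking conjunctions of such formulas gives 1), and these formulas also give the direct implication of 2). For the converse, choose the coordinates of $\bar b'$ one at a time. The graphs of the function symbols show that $M$ is a substructure.

By 2.4(c), a tuple satisfying all $\Delta$-formulas true of $\bar a$ has the type of $\bar a$. So orbits are closed. Clauses (c) and (d) of 2.1 follow from 1) and 2).

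Suppose $\bar c\in M$ and $d(\bar c,\varphi)<\eta$. The formula $\varphi(\bar y)\wedge d(\bar y,\bar c)\le\eta$ yields $\bar c'\in M$ with $d(\bar c',\varphi)<\eta/2$ and $d(\bar c,\bar c')<2\eta$. Iterating, we find a solution of $\varphi$ in $M$ within $4\eta$ of $\bar c$. By induction on formulas, an isomorphism of models therefore preserves the truth in $\mathfrak C$ of $\Delta$-formulas. Here closedness handles the existential quantifiers and 2.4(c) the universal ones. Hence the isomorphism extends to an automorphism. ∎

**2.6 Definition.** A momspace is *Baire* if, for every countable $A$, the $A$-topology is a Baire space. This may be read on $\mathfrak C$ or on $S^1(A)$.

**2.7 Observation.** Compact momspaces are Baire.

*Proof.* Every non-empty open set contains a set $\varphi(\mathfrak C,\bar a)$, $\varphi\in\Delta$, with non-empty interior. A decreasing sequence of such sets has a common point. ∎

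## §3 Closeness, isomorphisms and categoricity

**3.1 Definition.** Models $M,N$ are *$\varepsilon$-close* if some conjugate of $M$ is at Hausdorff distance $<\varepsilon$ from $N$. The class $K$ is *weakly categorical* if for every $\varepsilon>0$ there is $\lambda>\theta$ such that any two models of density $\lambda$ are $\varepsilon$-close.

In [ShUs], an *$\varepsilon$-isomorphism* is a bijection $f:M\to N$ such that $f\bar a$ is within $\varepsilon$ of a solution of $\varphi$ whenever $\varphi\in\Delta$ holds at $\bar a$. Using these maps in 3.1 gives the notion called *wu-categoricity* there.

**3.2 Observation.** A compact wu-categorical momspace with countable vocabulary is weakly categorical.

*Proof.* Let $f:M\to N$ be an $\varepsilon$-isomorphism. The $\Delta$-type of $M$, in variables $x_a$ for $a\in M$, is finitely satisfiable together with the conditions $d(x_a,fa)\le\varepsilon$. A realization is a conjugate of $M$ within Hausdorff distance $\varepsilon$ of $N$. ∎

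**3.3 Example.** *There is a wu-categorical momspace with countable vocabulary which is categorical in no uncountable density.*

Choose distinct cosets $T_0,T_1$ of $\mathbb Z$ in the 2-adic integers $\mathbb Z_2$. For each $k\ge1$ choose distinct cosets $D_{k,r}$, for $r\in\mathbb Z/2^k\mathbb Z$. Let $X$ be a proper class, and let $\mathfrak C$ consist of the sequences
$$(x,t,u_1,u_2,\dots),\qquad x\in X,\quad t\in T_0\cup T_1,\quad u_k\in D_{k,\,t\bmod 2^k}.$$
Let $C_n$ consist of the truncations ending with $u_n$. The distance between two points is $2^{-n}$, where $n$ is the first level at which they differ.

Give $C_0$ the successor $t\mapsto t+1$. Give $C_n$ the structure of its quotient $C_{n-1}$ and, on each fibre, the successor in $u_n$ and predicates for the residues of $u_n$ modulo powers of 2. The fibres are unrelated and elementarily equivalent. So the Feferman–Vaught theorem gives:

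- (i) the part of $C_n$ above a non-empty union of *blocks* $\{x\}\times T_i$ is an elementary substructure;
- (ii) the projection of a $\emptyset$-definable relation of $C_n$ is $\emptyset$-definable in $C_{n-1}$.

Name the pullbacks to $\mathfrak C$ of all $\emptyset$-definable relations of all $C_n$. Let $\Delta$ consist of the conjunctions of these and of equalities. The $\Delta$-type of a point determines every $u_k$, hence also $t$. So partial maps preserving $\Delta$ are induced by permutations of the blocks of each kind, and $\mathfrak C$ is a momspace.

A model projects to an elementary substructure of each $C_n$, and is therefore closed under all successors and predecessors. Thus the models are exactly the parts of $\mathfrak C$ above non-empty unions of blocks. A model using only $T_0$ is not isomorphic to one using only $T_1$.

Now let $M,M'$ have the same uncountable density, and fix $n$. Match their blocks. On each block, translate $t$ by an element of $2^n\mathbb Z_2$ carrying its coset to the required one. Keep $u_1,\dots,u_n$, and use arbitrary bijections on the later coordinates. The resulting bijection $f$ induces an isomorphism at level $n$. If $\varphi\in\Delta$ holds at $\bar a$, identify variables to remove the equalities. By (ii) and (i), $\varphi$ has a solution in $M'$ agreeing with $f\bar a$ at level $n$. So $f$ is a $2^{-n}$-isomorphism. ∎

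## §4 Ehrenfeucht–Mostowski models

We use Morley's iteration of the Erdős–Rado theorem ([Mo], [Shc, VII §5]) in the following form. Let $\nu$ be infinite. Take ordinals whose cardinalities have supremum $\ge\beth_{\nu^+}$, and colour the finite subsets of each, with $\nu$ colours in all. Then there are colours $\gamma_m$, $m<\omega$, such that for each $n$ one of these ordinals has an $n$-element subset all of whose $m$-element subsets have colour $\gamma_m$, for all $m\le n$.

**4.1 Lemma.** Assume:

- (a) there are at most $\nu\ge\aleph_0$ types of $\theta$-tuples over $P$;
- (b) $\mathcal N$ is a family of models containing $P$, whose cardinalities have supremum $\ge\beth_{\nu^+}$;
- (c) each $x$ is assigned a small set $P_x\subseteq P$, depending only on $\mathrm{tp}(x/P)$.

Then for every $\lambda\ge\theta$ there is a model $E$ of density $\lambda$ with a dense set of *generators* $e(u,j)$, for $u\in[\lambda]^{<\omega}$ and $j<\theta$, such that:

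1) increasing partial maps of $\lambda$ induce maps of generators which are elementary over $P$;

2) each generator has the type over $P$ of an element of some $N\in\mathcal N$;

3) $P_e\subseteq E$ for each generator $e$.

*Proof.* Enumerate $N\in\mathcal N$ without repetitions as $(a_i)$. By recursion on finite sets $u$ of indices, choose a model $N_u\subseteq N$ with a dense subset $\{b(u,j):j<\theta\}$. Require that $b(\{i\},0)=a_i$, and that $N_u$ contains $N_v$ and every $P_{b(v,j)}$ for $v\subsetneq u$.

Colour $u$ by the type over $P$ of $(b(v,j):v\subseteq u,\ j<\theta)$, identifying $u$ with $|u|$ in increasing order. The colours $\gamma_m$ are coherent. By 2.3(1) there is a family $e(u,j)$ in which every $u\in[\lambda]^{<\omega}$ has colour $\gamma_{|u|}$.

The sets $\mathrm{cl}\{e(u,j):j<\theta\}$ form a directed system of models. Let $E$ be the closure of their union. The points $e(\{i\},0)$ are at a constant positive distance from each other, so $\mathrm{Ch}(E)=\lambda$. Clauses 1)–3) follow from the construction. ∎

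For $J\subseteq\lambda$, write $E(J)$ for the set of generators $e(u,j)$ with $u\subseteq J$.

## §5 Stability

**5.1 Hypothesis.** In §5–§8, $K$ is weakly categorical. This holds in particular if $K$ is categorical in some $\lambda>\theta$.

Thus for every $\varepsilon>0$ there is a model $E$ as in 4.1, with $P=\emptyset$, such that every set of density $\le\theta^+$ has a conjugate within $\varepsilon$ of $E$.

Say that $\mathrm{tp}(\bar c/A)$ *splits* over $B\subseteq A$ if there are $\bar u\equiv_B\bar v$ in $A$ with $\bar c\bar u\not\equiv\bar c\bar v$. A *base* of a type is a small subset of its domain over which it does not split.

**5.2 Claim.** Every type has a base.

*Proof.* Otherwise choose $\bar u_i\equiv_{B_i}\bar v_i$ for $i<\theta^+$, where $B_i$ is the union of the earlier tuples, such that $\bar c\bar u_i\not\equiv\bar c\bar v_i$. After thinning out, the distance between these two types exceeds a fixed $\varepsilon>0$.

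Let $\nu\le\theta$ be least with $2^\nu>\theta$. Choose $g_\eta\in G$ for $\eta\in2^{\le\nu}$ so that $g_\eta$ agrees with $g_{\eta|i}$ on $B_i$, and $g_{\eta0}\bar u_i=g_{\eta1}\bar v_i$ for $\eta\in2^i$. Limit stages use 2.1(a). The set $B=\bigcup\{g_\eta B_i:\eta\in2^i,\ i<\nu\}$ is small. Put $\bar c_\eta=g_\eta\bar c$ for $\eta\in2^\nu$. For $\eta\ne\eta'$ there is $\bar w\in B$ with
$$d(\mathrm{tp}(\bar c_\eta\bar w),\mathrm{tp}(\bar c_{\eta'}\bar w))>\varepsilon.$$

Move $B$ and $\theta^+$ of the $\bar c_\eta$ within $\varepsilon/4$ of a model $E$, and approximate them by generators. The approximations to $B$ lie in $E(J)$ for a small $J$. Since $J$ is well ordered, tuples of generators realize at most $\theta$ types over $E(J)$. So two of the approximating tuples have the same type over $E(J)$, which contradicts the displayed inequality. ∎

**5.3 Lemma** (Reflection). Let $M\subseteq D$ be sets with $\mathrm{Ch}(M)\le\theta^+$. One can assign to each $A\subseteq D$ a set $\Sigma(A)\subseteq S(D)$ so that:

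1) $|\Sigma(A)|\le|A|+\theta$, and $\Sigma(A)$ is closed under passing to subtuples;

2) $\Sigma(A)=\bigcup\{\Sigma(A_0):A_0\subseteq A\text{ finite}\}$;

3) for $\bar c\in M$, $\mathrm{tp}(\bar c/A)$ is a $d$-limit of restrictions of members of $\Sigma(A)$.

*Proof.* It suffices to obtain 3) up to a given $\varepsilon$, and then take the union over $\varepsilon=1/n$. Choose $E$, of density $\lambda$, with $M$ within $\varepsilon$ of $E$.

For each $\bar a\in D$ choose a small $J_{\bar a}\subseteq\lambda+1$ such that $E(J_{\bar a}\cap\lambda)$ is a base of $\mathrm{tp}(\bar a/E(\lambda))$. We may assume that $\lambda\in J_{\bar a}$, and that $J_{\bar a}$ is cofinal in each of its members of cofinality $\le\theta$, successors included. Put $J_A=\bigcup_{\bar a\in A}J_{\bar a}$.

A *scheme over $J$* describes a finite tuple of generators. Each ordinal in their indices $u$ is either a fixed member of $J\cap\lambda$, or a variable tending from below to a member of $J$ of cofinality $>\theta$. Variables with the same limit come in a prescribed order.

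Fix a scheme and $\bar a\in D$. All sufficiently late instances of the scheme have the same order type over $J_{\bar a}$. By 4.1(1) and non-splitting, they have the same type over $\bar a$. These types cohere, so the scheme defines a type over $D$. Let $\Sigma(A)$ be the set of types defined by schemes over $J_A$. Clauses 1) and 2) are clear.

Let $\bar e$ be a tuple of generators within $\varepsilon$ of $\bar c$. Replace each of its ordinals $t\notin J_A$ by a variable tending to $\min(J_A\setminus t)$, which has cofinality $>\theta$. For every $\bar a\in A$, late instances of this scheme have the same order type over $J_{\bar a}$ as $\bar e$. So the type it defines extends $\mathrm{tp}(\bar e/A)$. ∎

Call a small $A\subseteq D$ *reflecting* if $d(s|A,s'|A)=d_\theta(s,s')$ for all $s,s'\in\Sigma(A)$ of the same length. By closing off in $\omega$ steps, every small set lies in a reflecting one. The union of an increasing $\omega$-chain of reflecting sets is reflecting. Write $\overline\Sigma(A)$ for the $d_\theta$-closure of $\Sigma(A)$.

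**5.4 Corollary.** 1) If $A$ is small, $S(A)$ has density $\le\theta$.

2) Let $M=D=P$ be saturated of density $\theta^+$. If $A$ is reflecting, restriction is an isometry from $\overline\Sigma(A)$ onto $S(A)$.

3) In 2), every small $R\subseteq S(P)$ lies in $\overline\Sigma(A)$ for some reflecting $A$. We may require $A$ to contain a given small set, or to lie in a given dense subset of $P$.

*Proof.* 1) Otherwise apply 5.3 to realizations of $\theta^+$ uniformly separated types over $A$.

2) The image is dense and complete.

3) Close off so that restriction to $A$ is isometric on $R\cup\Sigma(A)$, and use 5.3(3). ∎

**5.5 Claim.** Let $\kappa>\theta$. Assume that $\kappa=\theta^+$, or that $(S^1(B),d_\theta)$ has density $\le\kappa$ whenever $|B|\le\kappa$. Let $M$ be $\theta^+$-saturated or $\mathfrak C$. Then every $A\subseteq M$ with $|A|\le\kappa$ lies in a $\theta^+$-saturated $N\subseteq M$ of density $\le\kappa$.

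*Proof.* Build an increasing chain $B_i\subseteq M$, $i<\theta^+$, covering $A$. Let $B_{i+1}$ realize a $d_\theta$-dense subset of the 1-types over $B_i$ that are realized in $M$. In the first case keep the $B_i$ small, and in the second keep $|B_i|\le\kappa$. Apply 2.3(3) to the closure of the union. ∎

Let $M$ be $\theta^+$-saturated, and let $p=\mathrm{tp}(\bar c/M)$ have base $B$. Define a global type $\hat p$, the *free extension* of $p$, by giving $\bar x\bar u$ the type of $\bar c\bar u'$, where $\bar u'\in M$ and $\bar u'\equiv_B\bar u$. It is $G_B$-invariant and does not depend on $B$.

Free extension commutes with passing to subtuples. If $N\supseteq M$ is $\theta^+$-saturated, the free extension of $\hat p|N$ is $\hat p$. Free extension preserves $d_\theta$, since any small set can be moved into $M$ over a common base. Finally, if $p$ is a 1-type and $c\models\hat p|X$, then $d(c,X)\ge d(p,M)$.

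**5.6 Lemma** (Superstability). There are no $\varepsilon>0$, increasing $\theta^+$-saturated models $M_n$ and increasing types $p_n\in S^1(M_n)$ such that $d_\theta(p_{n+1},\hat p_n|M_{n+1})>\varepsilon$ for all $n$.

*Proof.* By 5.5 we may shrink the $M_n$ to density $\theta^+$, keeping bases and witnesses for the distances. Put $P=M_0$, and take $\Sigma$ for $M=D=P$. Choose $g_n\in G$ with $g_nM_n=P$, and increasing small sets $A_n\subseteq P$. Writing $q_n=g_np_n$, we require:

- (a) $A_n$ is a base of $q_n$;
- (b) for $n>0$ and each 1-type $s\in\Sigma(A_{n-1})$, the distance $d_\theta(s,q_n)$ is attained on $A_n$;
- (c) $g_{n+1}^{-1}$ agrees with $g_n^{-1}$ on $A_n$.

Clause (c) is possible by 2.3(4). It gives $q_{n+1}|A_n=q_n|A_n$. Together with (a), it also gives $g_{n+1}\hat p_n=\hat q_n$. Hence $d_\theta(q_n,q_{n+1})>\varepsilon$.

The type $\bigcup_nq_n|A_n$ over $A=\bigcup_nA_n$ is realized in $P$. By 5.3 it is at distance $<\varepsilon/2$ from $s|A$, for some $k$ and some $s\in\Sigma(A_k)$. By (b), $d_\theta(s,q_n)<\varepsilon/2$ for all $n>k$. This is a contradiction. ∎

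**5.7 Theorem.** If $\kappa\ge\theta$ and $|A|\le\kappa$, then $(S^1(A),d_\theta)$ has density $\le\kappa$. There is a $\theta^+$-saturated model of every density $\kappa>\theta$.

*Proof.* We use induction on $\kappa$; the case $\kappa=\theta$ is 5.4(1). For $\kappa=\theta^+$, put $A$ inside a saturated $P$ with a dense subset $D_0$ of cardinality $\theta^+$. By 5.4(3), $\Sigma(D_0)$ is dense in $S(P)$.

For $\kappa>\theta^+$, cover $A$ by an increasing chain of $\theta^+$-saturated models $M_i$, $i<\kappa$, with $\mathrm{Ch}(M_i)\le|i|+\theta^+$. Let $M$ be their union, and let $p\in S^1(M)$. Let $p_i$ be the free extension of $p|M_i$ to $M$. By 5.6 the net $(p_i)$ is Cauchy. Its limit agrees with $p$ on every $M_i$, so it equals $p$. Thus the free extensions of types over the $M_i$ are dense in $S^1(M)$, and the induction hypothesis applies.

For the last assertion, apply 5.5 to a uniformly separated set of cardinality $\kappa$. ∎

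## §6 Uni-dimensionality

**6.1 Definition.** For $p,q\in S^1(A)$, write $p\perp q$ if there is only one 2-type over $A$ with marginals $p,q$. The class $K$ is *uni-dimensional* if $p\perp q$ never holds for non-realized types over a $\theta^+$-saturated model.

**6.2 Claim.** Let $A\subseteq B$, $|A|\le\kappa$ and $\kappa\ge\theta$. Every $p\in S^1(A)$ extends to a type over some $A'\subseteq B$, with $|A'|\le\kappa$, which has a unique extension to $B$.

*Proof.* Given $\varepsilon$, we first find such an extension whose further extensions to $B$ have $d_\theta$-diameter $\le\varepsilon$. Suppose there is none, and let $\nu$ be least with $2^\nu>\kappa$. Build a binary tree of height $\nu$ of extensions of $p$, over subsets of $B$ of cardinality $\le\kappa$. The two successors of each node have a common domain and $d_\theta$-distance $>\varepsilon$. Take unions at limits.

The branches give $2^\nu$ uniformly separated types over a set of cardinality $\le\kappa$, contrary to 5.7. Now iterate with $\varepsilon=1/n$ and take the union. ∎

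**6.3 Claim.** Let $M\subseteq N$ be $\theta^+$-saturated and $p,q\in S^1(M)$. Then $p\perp q$ iff $\hat p|N\perp\hat q|N$.

*Proof.* Distinct 2-types over $M$ with marginals $p,q$ have distinct free extensions. Conversely, let $s,s'\in S^2(N)$ have marginals $\hat p|N,\hat q|N$ and differ on $\bar u$. Choose $g$ fixing a common base of $p,q$, with $g\bar u\in M$. Then $(g\hat s)|M$ and $(g\hat s')|M$ are distinct and have marginals $p,q$. ∎

So if $K$ is not uni-dimensional, there is a witnessing pair over a saturated model of density $\theta^+$.

**6.4 Lemma.** Let $P$ be saturated of density $\theta^+$, and let $p\perp q$ be non-realized types over $P$. Put $\rho=d(p,P)>0$. For every small $B\subseteq P$ and every $\lambda>\theta$, there are a model $E$ of density $\lambda$ and a small set $A$ with
$$B\subseteq A\subseteq E\cap P\qquad\text{and}\qquad d(E,p|A)\ge\rho.$$

*Proof.* Call $X\supseteq P$ *thin* if $p$ has a unique extension to $X$. Unions of chains of thin sets are thin. Fix $c\models p$.

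*Step 1. If $X$ is thin and $Y\subseteq X$ is small, then $\mathrm{tp}(c/Y)$ is realized in $P$.*

By thinness, each $\bar b\in Y$ realizes over $Pc$ the free extension of $\mathrm{tp}(\bar b/P)$. Let $B_0\subseteq P$ be a common base of these types. Any $c^*\in P$ with $c^*\equiv_{B_0}c$ works.

*Step 2. Suppose $X$ is thin, and $\mathrm{tp}(a/X)$ is the only extension of its restriction to a small $Y\subseteq X$. Then $Xa$ is thin.*

Let $a'\equiv_Xa$ and $\bar u\in X$. By Step 1, some $g\in G_{Y\bar u}$ sends $c$ into $P$. Both $ga$ and $ga'$ realize $\mathrm{tp}(a/X)$, so $a\equiv_{\bar uc}a'$. Thus $\mathrm{tp}(a/X)$ has a unique extension to $Xc$. Equivalently, $\mathrm{tp}(c/X)$ has a unique extension to $Xa$.

*Step 3. There are arbitrarily large thin models.*

By 6.2 and Step 2, any type over a small subset of a thin set is realized in a larger thin set. Iterating, we extend any thin set to a thin $\theta^+$-saturated model $N$. If $b\models\hat q|N$, then $b\notin N$, and $Nb$ is thin by 6.3. Repeat this as long as required.

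*Step 4. If $r\in S^1(P)$ and $r\perp p$, then $d_\theta(p,r)\ge\rho$.*

Take a reflecting $A'$ with $p,r\in\overline\Sigma(A')$. Let $x\models p|A'$ and $y\models r|A'$. By 5.4(2), $\mathrm{tp}(xy/A')$ extends to some $s\in\overline\Sigma(A')$. The marginals of $s$ lie in $\overline\Sigma(A')$, so they are $p$ and $r$. Since $p\perp r$, the type $s$ is realized by taking $y'\models r$ and then $x'\models\hat p|Py'$. Hence $d(x,y)=d(x',y')\ge\rho$.

Finally, let $P_x\subseteq P$ be a small set containing $B$ on which $d_\theta(p,\mathrm{tp}(x/P))$ is attained, chosen as a function of $\mathrm{tp}(x/P)$. Apply 4.1 to a sufficiently large thin model. The generators realize at most $\theta$ types over $P$, and each of these is orthogonal to $p$. So $A=\bigcup_eP_e$ is a small subset of $E$. By Step 4, every generator is at distance $\ge\rho$ from $p|A$. ∎

**6.5 Theorem.** 1) If $K$ is categorical in some $\lambda>\theta$, then it is uni-dimensional.

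2) If $K$ is uni-dimensional, then every $\theta^+$-saturated model is saturated.

*Proof.* 1) The model of density $\lambda$ is $\theta^+$-saturated by 5.7, and the model $E$ of 6.4 is not.

2) Suppose a $\theta^+$-saturated $M$ omits a type over a subset of cardinality $\kappa$, where $\theta<\kappa<\mathrm{Ch}(M)$. By 6.2, 5.5 and 5.7, this type extends to some $p\in S^1(N)$ with a unique extension to $M$, where $N\subseteq M$ is $\theta^+$-saturated of density $\le\kappa$. For $b\in M\setminus N$ we have $p\perp\mathrm{tp}(b/N)$, and neither type is realized in $N$. ∎

## §7 Approximate saturation and continuity

In this section $\theta=\aleph_0$, so types over countable sets form Polish spaces.

**7.1 Definition** (compare [BYU]). A closed set $M$ is *approximately $\omega$-saturated* if for all $\bar a\in M$, $b\in\mathfrak C$ and $\varepsilon>0$ there is $b'\in M$ with $d(\mathrm{tp}(\bar ab),\mathrm{tp}(\bar ab'))<\varepsilon$.

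By induction, the same then holds for tuples $\bar b$. Every countable subset of such an $M$ lies in a separable approximately $\omega$-saturated subset of $M$.

**7.2 Observation.** Any two separable approximately $\omega$-saturated sets $M,N$ are conjugate.

*Proof.* This is the approximate back-and-forth of [BYU]. Suppose $\bar a\in M$ and $\bar b\in N$ have types at distance $<2^{-n}$, and let $x\in M$. Choose $\bar cy\equiv\bar ax$ with $d(\bar c,\bar b)<2^{-n}$, and approximate $\mathrm{tp}(\bar b\bar cy)$ in $N$. This gives $\bar b'y'\in N$ with $d(\bar b,\bar b')<2^{1-n}$, whose type is at distance $<2^{-n-1}$ from $\mathrm{tp}(\bar ax)$.

Alternate sides, adding each point of fixed countable dense sets infinitely often. The coordinates converge to conjugate sequences which are dense in $M$ and $N$. ∎

**7.3 Theorem.** If $K$ is uni-dimensional, then every non-separable approximately $\omega$-saturated model $M$ is saturated.

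*Proof.* By 6.5(2), it suffices to prove that $M$ is $\aleph_1$-saturated. Suppose not. By 6.2 there are a separable approximately $\omega$-saturated $L\subseteq M$ and a non-realized $p\in S^1(L)$ with a unique extension to $M$. Let $q$ be the type over $L$ of a point of $M\setminus L$. Then $p\perp q$.

Let $P$ be saturated of density $\aleph_1$. Using 5.4(3) and closing off in $\omega$ steps, choose a reflecting $A\subseteq P$ with $\mathrm{cl}(A)$ approximately $\omega$-saturated. We also require the following for all 1-types $s_1,s_2\in\Sigma(A)$ and all rationals $\delta,r>0$, distances between types being measured in $d_\theta$.

- (a) If $d(s_1,P)<\delta$, then $d(s_1,A)<\delta$.
- (b) If there are $t,t'\in S^2(P)$ at distance $>r$, each with marginals within $\delta$ of $s_1,s_2$, then there are such $t,t'$ in $\overline\Sigma(A)$.

By 7.2 we may assume $L=\mathrm{cl}(A)$. Extend $p,q$ to $p',q'\in\overline\Sigma(A)$. By (a), neither is realized in $P$. By uni-dimensionality, there are two 2-types with marginals $p',q'$ at distance greater than some rational $r>0$.

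Choose $\delta<r/4$, and $s_1,s_2\in\Sigma(A)$ within $\delta$ of $p',q'$. Take $t,t'$ from (b). Moving each coordinate of a realization separately, we see that $t|A$ and $t'|A$ are both within $2\delta$ of the unique type with marginals $p,q$. So $d_\theta(t,t')=d(t|A,t'|A)\le4\delta<r$, a contradiction. ∎

It remains to derive uni-dimensionality from weak categoricity. For this we need types to depend continuously on their parameters. We use two classical facts [Ke, 14.12 and 9.9]. A map between Polish spaces with Borel graph is Borel. If $V$ is a non-meager Borel subset of a Polish group, then $V^{-1}V$ is a neighbourhood of the identity (Pettis).

**7.4 Lemma.** Let $p$ be a global 1-type and $\rho>0$. There are $\bar a$ and $\delta>0$ such that
$$d((gp)|A,\,p|A)\le\rho$$
for all countable $A$ and all $g\in G$ with $d(g\bar a,\bar a)<\delta$.

*Proof.* Otherwise, closing off in $\omega$ steps gives a countable $A$ with the following property. For every $\bar a\in A$ and $\delta>0$, some $g\in G$ preserving $A$ moves $\bar a$ by less than $\delta$ and moves $p|A$ by more than $\rho$.

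Put $L=\mathrm{cl}(A)$ and $p_0=p|L$. By 2.1(a),(b), the group $H$ of elementary bijections of $L$ is closed in the isometry group of $L$, under pointwise convergence. So $H$ is Polish, and it acts by isometries on $S^1(L)$.

Let $c\models p_0$ and $c'\models q$. Then $q=gp_0$ iff $\mathrm{tp}(c',g\bar a)=\mathrm{tp}(c,\bar a)$ for all $\bar a\in L$. The left side depends continuously on $(g,q)$. So $g\mapsto gp_0$ has closed graph, and is Borel.

The orbit of $p_0$ is separable. Therefore countably many translates of the Borel set $V=\{g:d(gp_0,p_0)<\rho/2\}$ cover $H$. Hence $V^{-1}V$ is a neighbourhood of the identity. Its members move $p_0$ by less than $\rho$, a contradiction. ∎

**7.5 Claim** (Symmetry). Let $p,q$ be $G_B$-invariant global types, with $B$ countable. If $\bar c\models p|B$ and $\bar b\models q|B\bar c$, then $\bar c\models p|B\bar b$.

*Proof.* Realize $p$ and $q$ alternately, each time over $B$ and all earlier choices. This gives a sequence $(\bar c_i\bar b_i)_{i<\omega}$ indiscernible over $B$. By 2.3(1), stretch its index set to $\mathbb R$.

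If the claim fails, $\mathrm{tp}(\bar c_i\bar b_j/B)$ takes different values for $i<j$ and for $i>j$. Then the $\bar c_i$ have uniformly separated types over $B\cup\{\bar b_j:j\in\mathbb Q\}$, contrary to 5.4(1). ∎

**7.6 Theorem.** $K$ is uni-dimensional.

*Proof.* Otherwise take $P,p,q,\rho$ as in 6.4. Let $\bar a,\delta$ be given by 7.4 for $\hat p$ and $\rho/2$. By 6.3 we may assume $\bar a\in P$. Fix $\varepsilon<\min(\delta,\rho)/2$, and a density $\lambda>\aleph_0$ in which all models are $\varepsilon$-close.

By 6.4 there are a model $E$ of density $\lambda$ and a countable $A\subseteq E\cap P$ containing $\bar a$, with $d(E,p|A)\ge\rho$. By 5.7 there is an $\aleph_1$-saturated $N$ at Hausdorff distance $<\varepsilon$ from $E$.

Choose $\bar a'\in N$ within $\varepsilon$ of $\bar a$, and a base $B$ of $p$. Some $g\in G_{\bar a'}$ moves $B\bar a$ into $N$. Then $d(g\bar a,\bar a)<\delta$. So the type $p'=g\hat p$ satisfies $d(p'|A,p|A)\le\rho/2$.

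Let $B'\subseteq N$ be countable, contain $gB$, and be a base of $\mathrm{tp}(\bar u/N)$ for every $\bar u\in A$. Choose $c\in N$ realizing $p'|B'$. Applying 7.5 to $p'$ and the free extension of $\mathrm{tp}(\bar u/N)$, we get $c\models p'|B'\bar u$. Hence $c\models p'|A$. A point of $E$ within $\varepsilon$ of $c$ is now at distance $<\rho$ from $p|A$, a contradiction. ∎

## §8 Baire momspaces

In this section $\mathfrak C$ is a Baire momspace with countable vocabulary. Say that $b$ is *isolated over $X$* if, for every $\varepsilon>0$, some $X$-open neighbourhood of $b$ lies within $\varepsilon$ of $\mathrm{tp}(b/X)$.

**8.1 Lemma.** Every non-empty basic set $U$ over $X$ contains a point isolated over $X$.

*Proof.* Call an $X$-open set *$\delta$-narrow* if any two of its non-empty $X$-open subsets are at distance $\le\delta$. Choose a countable $X_0\subseteq X$ containing the parameters of $U$, with the following property. Whenever $\delta$ is rational and a basic set over $X_0$ is not $\delta$-narrow, this is witnessed by two basic sets over $X_0$.

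Let $\{q_k:k<\omega\}$ be dense in $S^1(X_0)$. The sets $Y_k=\{x:d(x,q_k)<\delta/2\}$ cover $\mathfrak C$. By the Baire property, each non-empty $X_0$-open set contains a non-empty basic set $V$ in which some $Y_k$ is dense, for the $X_0$-topology. By invariance, any two non-empty $X_0$-open subsets of $V$ come within $\delta/2$ of one fixed realization of $q_k$. So $V$ is $\delta$-narrow. Using the Baire property again, we find $b\in U$ with a $\delta$-narrow neighbourhood for every $\delta$.

We claim:

$(*)$ If $V$ is $\delta$-narrow, $x\in V$, and $W\subseteq V$ is non-empty and $X$-open, then $d(x,W)\le\delta$.

Otherwise take a rational $\delta'$ with $\delta<\delta'<d(x,W)$. Take $U(\varphi,\bar a,\eta)\subseteq W$ with $\varphi(\mathfrak C,\bar a)\ne\emptyset$. The formula
$$\xi(y,\bar z)=\exists^*y'\bar z'\,\big(\varphi(y',\bar z')\wedge d(y,y')\le\delta'\wedge d(\bar z,\bar z')\le\eta/2\big)$$
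fails at $x\bar a$. By 2.4(c), $\xi(y,\bar a)$ fails throughout some $X$-open neighbourhood $V'\subseteq V$ of $x$. For $\eta'<\min(\eta/2,\delta'-\delta)$ we get $d(V',U(\varphi,\bar a,\eta'))\ge\delta'-\eta'>\delta$. This contradicts narrowness, and proves $(*)$.

Let $V_n$ be decreasing $2^{-n}\delta$-narrow neighbourhoods of $b$, and let $x_0\in V_0$. By $(*)$, choose $x_{n+1}\in V_{n+1}$ with $d(x_n,x_{n+1})<2^{1-n}\delta$. The limit $x$ is within $4\delta$ of $x_0$.

Suppose $\varphi(b,\bar a)$ holds, with $\varphi\in\Delta$ and $\bar a\in X$. Applying $(*)$ to $V_n\cap U(\varphi,\bar a,\eta)$ for arbitrarily small $\eta$ gives $d(x_n\bar a,\varphi)\le2^{-n}\delta$. Hence $\varphi(x,\bar a)$ holds. So $x\equiv_Xb$, and $V_0$ lies within $4\delta$ of $\mathrm{tp}(b/X)$. ∎

**8.2 Claim.** Let $M$ be a non-separable model. There is $b\notin M$ such that $d(M,\mathrm{tp}(b/B))=0$ for every countable $B\subseteq M$.

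*Proof.* Take uniformly separated points $m_i\in M$, $i<\omega_1$. Apply 5.3 to this set, with $D=M$. Call a pair $(s,n)$ *bad* if for some countable $B\subseteq M$ only countably many $i$ satisfy $d(m_i,s|B)<1/n$.

Choose a reflecting $A$ containing a witness $B$ for each bad pair with $s\in\Sigma(A)$. Choose $i$ outside all the corresponding countable sets of indices. There are $s_n\in\Sigma(A)$ with $d(m_i,s_n|A)<1/n$. No $(s_n,n)$ is bad, and the $s_n$ converge in $d_\theta$ to some $s$.

Thus for every countable $B$ and every $\varepsilon>0$, uncountably many $m_j$ are within $\varepsilon$ of $s|B$. Let $b\models s$. If $b\in M$, then $B=\{b\}$ contradicts the separation of the $m_j$. ∎

**8.3 Lemma.** If a non-separable model $M$ omits a type $p\in S^1(A)$ with $A\subseteq M$ countable, then so do models of arbitrarily large density.

*Proof.* Put $\rho=d(M,p)>0$. Say that $X\supseteq A$ *supports* $p$ if some non-empty $X$-open set lies within $\rho/2$ of $p$. By 2.5(2), $M$ does not support $p$. Not supporting $p$ is preserved under closures and unions of chains, and it implies that $X$ omits $p$.

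*(a) If $b$ is isolated over $X$ and $Xb$ supports $p$, then $X$ supports $p$.*

Let $U(\varphi,b\bar a,\eta)$ be a support, with $\varphi(\mathfrak C,b,\bar a)\neq\emptyset$. Enlarging $\bar a$, choose $\psi$ true of $b\bar a$ and $\eta'\le\eta/2$ such that $U(\psi,\bar a,\eta')$ lies within $\eta/4$ of $\mathrm{tp}(b/X)$. Put
$$\xi(x,\bar z)=\exists^*y\,(\varphi(x,y,\bar z)\wedge\psi(y,\bar z)).$$
The set $U(\xi,\bar a,\eta')$ is non-empty. If $x$ belongs to it, there is a solution $x'b'\bar a'$ of $\varphi\wedge\psi$ with $d(x\bar a,x'\bar a')<\eta'$. Then $b'$ is within $\eta/2$ of some $b''\equiv_Xb$. So $x\in U(\varphi,b''\bar a,\eta)$, which is an $X$-conjugate of the given support. Hence $d(x,p)\le\rho/2$.

*(b) If $N\supseteq M$ is a model, $b$ is given by 8.2 for $N$, and $Nb$ supports $p$, then $N$ supports $p$.*

Let $U(\varphi,b\bar a,\eta)$ be a support. For each $\delta>0$ there are $b'\equiv_{A\bar a}b$ and $m\in N$ with $d(b',m)<\delta$. For sufficiently small rational $\delta$, the set $U(\varphi,m\bar a,\eta-\delta)$ is a non-empty subset of the support $U(\varphi,b'\bar a,\eta)$.

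By 8.1, (a) and 2.5(2), every non-supporting set extends to a non-supporting model. By (b), we can then add a new point. So there are arbitrarily long strictly increasing chains of models omitting $p$. ∎

## §9 The main theorem

We now drop Hypothesis 5.1. Let $K$ be a homogeneous metric class with Löwenheim–Skolem number $\theta$, for instance the class of models of a momspace with $|\tau|\le\theta$.

**9.1 Theorem.** Assume $K$ is categorical in some $\lambda>\theta$. Then there is $\chi$ with $\theta<\chi<\beth_{(2^\theta)^+}$ such that every model of density $\ge\min(\lambda,\chi)$ is saturated. In particular, $K$ is categorical in all these densities.

*Proof.* By 6.5 and 2.3(4), it suffices to prove $\theta^+$-saturation. The model of density $\lambda$ is $\theta^+$-saturated by 5.7. If a larger model omitted a type over a small subset, then by 2.1(d) so would a submodel of density $\lambda$.

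Suppose that for every $\alpha<(2^\theta)^+$ some model $M_\alpha$ of density $\ge\beth_\alpha$ is not $\theta^+$-saturated. Choose a small $A_\alpha\subseteq M_\alpha$, a type $p_\alpha\in S^1(A_\alpha)$ and $n_\alpha$ with $d(M_\alpha,p_\alpha)\ge1/n_\alpha$. By 5.4(1), there are at most $2^\theta$ types of $\theta$-tuples. So, after conjugation, one triple $(A,p,n)$ serves for cofinally many $\alpha$.

Apply 4.1 to these models, with $P=P_x=A$ and $\nu=2^\theta$. We obtain a model of density $\lambda$ which contains $A$ and omits $p$, a contradiction. ∎

**9.2 Theorem.** Assume $\theta=\aleph_0$ and $K$ is weakly categorical.

1) A non-separable model is saturated iff it is approximately $\omega$-saturated.

2) All models of sufficiently large density are saturated, so 9.1 applies.

3) If $K$ comes from a momspace with countable vocabulary, one can take $\chi<\beth_{\omega_1}$.

4) If this momspace is Baire, then every non-separable model is saturated, and $K$ is categorical in all uncountable densities.

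*Proof.* 1) By 7.6 and 7.3.

2) Otherwise, by 1), there are arbitrarily large models in which 7.1 fails. After conjugation, a single triple $(\bar a,b,\varepsilon)$ witnesses the failure in arbitrarily large models. By 2.1(d), it does so in every uncountable density.

Choose a density in which all models are $\varepsilon/2$-close, and such a model $M$ of this density. Let $N$ be $\aleph_1$-saturated and at Hausdorff distance $<\varepsilon/2$ from $M$. Choose $\bar a'\in N$ within $\varepsilon/2$ of $\bar a$, then $b''\in N$ with $b''\equiv_{\bar a'}b$, and then $b'\in M$ within $\varepsilon/2$ of $b''$. Now $d(\mathrm{tp}(\bar ab),\mathrm{tp}(\bar ab'))<\varepsilon$, a contradiction.

3) Code a set $Y\subseteq\mathfrak C$ by the relations "$\mathrm{tp}(\bar y)\in O$", where $O$ ranges over countable bases of the Polish spaces $S^n(\emptyset)$. Borel conditions on types are expressible in $L_{\omega_1,\omega}$. By 2.3(1), so is being such a code. By 2.5(2) and 7.1, so is the statement that $\mathrm{cl}(Y)$ is a model which is not approximately $\omega$-saturated.

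Add unary predicates $Y_n$ covering $Y$, and say that $Y_n$ is $1/n$-separated. This forces $|Y|=\mathrm{Ch}(Y)$ for infinite $Y$, and every model has a dense subset of this form. By 2), the resulting sentence does not have arbitrarily large models. The Hanf number of $L_{\omega_1,\omega}$ is $\beth_{\omega_1}$ [Mo], so its models are bounded in size by some $\beth_\alpha$ with $\alpha<\omega_1$. Now apply 1).

4) A non-separable model which is not saturated is not $\aleph_1$-saturated, by 7.6 and 6.5(2). Then 8.3 contradicts 2). ∎

By 2.7 and 3.2, clause 4) contains [ShUs, 8.2]. Clause 1) gives the same conclusion, with no Baire assumption, for every class whose models are approximately $\omega$-saturated.

**9.3 Remark.** For homogeneous metric classes the bound in 9.1 is optimal, for every $\theta$. Let $\alpha<(2^\theta)^+$. By [Shc, VII §5], there are a theory with Skolem functions, of cardinality $\le\theta$, and a set of types, such that the class $\mathcal U$ of models omitting these types has a member of cardinality $\ge\beth_\alpha$ but not arbitrarily large members.

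Let $\mathfrak C$ consist of a proper class $X$, a point $z$, and all pairs $(\varphi,\bar x)$ with $\varphi$ a formula and $\bar x\in X$. Use the discrete metric and $G=\mathrm{Sym}(X)$. For each set $Y\subseteq X$, put into $K$:

- the set consisting of $Y$, $z$ and all pairs over $Y$;
- for each $\mathfrak A\in\mathcal U$ with universe $Y$, the set consisting of $Y$ and the pairs true in $\mathfrak A$.

Since $\mathcal U$ is closed under substructures and directed unions, 2.1 holds. Models of the second kind omit $z$. So $K$ is categorical in $\kappa>\theta$ exactly when $\mathcal U$ has no member of cardinality $\kappa$.
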